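\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\epsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Sharp bounds on the range of random Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I\c{s}\i k and Park (2024) proved that a random $M$-Lipschitz function on an $n$-vertex graph typically has range at least $M(r+1)/2$ if all balls of radius $r$ have at most $c\log n$ vertices. We raise this to $(2-\eps)Mr$, show that the constant $2$ is optimal, and prove converses. On every bounded-degree expander the range is $\Theta(M\log\log n)$, with no restriction on $M$. For real-valued Lipschitz functions it is $2\log_{d-1}\ln n+O(1)$ on random $d$-regular graphs, and $\Theta((\log n)^{1/D})$ on tori of any dimension $D\ge3$, where the variance is bounded. We also find the threshold for flatness on the graphs $C_{n,k}$.
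\end{abstract}

\maketitle

\section{Introduction}

This paper continues the work of Benjamini, Yadin and Yehudayoff \cite{BYY} and of I\c{s}\i k and Park \cite{IP} on how the growth of a graph governs its random Lipschitz functions. Let $G=(V,E)$ be a finite connected simple graph and let $v_0\in V$. For a positive integer $M$, let $\Lip_{v_0}(G;M)$ be the set of $f:V\to\Z$ with $f(v_0)=0$ that change by at most $M$ along each edge. Let $\Lip_{v_0}(G;\infty)$ be the polytope of $f:V\to\mathbb R$ with $f(v_0)=0$ that change by at most $1$ along each edge. We write $f\in_R X$ for a uniform element of $X$ and study the \emph{range}
\[R(f)=\max f-\min f+1.\]
One may equally regard $f$ as defined up to an additive constant, so we move $v_0$ whenever this is convenient.

The main theorem of \cite{IP} says that if $G$ has $n$ vertices and every ball $B_r(v)$ has at most $c\log n$ vertices, then w.h.p.\ $R(f)\ge M(r+1)/2$, uniformly in $M$. Our first result gives the best possible coefficient of $Mr$.

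\begin{thm}\label{T.lower}
Let $0<\eps\le1$ and $r\ge1$, and let $G$ be a connected graph on $n$ vertices with
\[\max_v|B_r(v)|\le\frac{\ln n}{2\ln(18/\eps)}.\]
Then for every $M$ and $f\in_R\Lip_{v_0}(G;M)$,
\[\pr[R(f)<(2-\eps)Mr]\le n^{-1/4}\ln^2n.\]
\end{thm}

In terms of the maximum degree, the bound in \cite{IP} is $cM\log\log n/\log d$. Here our proof loses only an additive term.

\begin{thm}\label{T.degree}
If $G$ has $n$ vertices and maximum degree at most $d$, where $d\ge3$, then for every $M$ and $f\in_R\Lip_{v_0}(G;M)$,
\[\pr[R(f)<M(2\log_{d-1}\ln n-15)]\le n^{-1/2}\ln^2n.\]
\end{thm}

Most of the paper is about matching upper bounds. Peled, Samotij and Yehudayoff \cite{PSY} proved $R(f)=O(M\log\log n)$ on very good $d$-regular expanders, under a condition that forces $M=O(\sqrt d/\log d)$. They asked about larger $M$, real-valued functions, and weaker expansion. Krueger, Li and Park \cite{KLP} allowed the expander mixing parameter $\lambda$ to be as large as $d/5$, but still needed $M=O(d/\log d)$. Dong and Park \cite{DP} treated $\Z$-homomorphisms for any fixed normalized spectral gap and large $d$. Arbitrary $M$ has been handled on trees with grounded leaves \cite{PSYtree,HS}. Whether expanders behave differently for $M\gg d$ is singled out as a question in \cite{IP}. We show that, for bounded degree, the order of the range is always the same.

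Call $G$ a \emph{$(d,h)$-expander} if its maximum degree is at most $d$ and $|\partial S|\ge h|S|$ whenever $|S|\le|V|/2$. Here $h>0$, and $\partial S$ is the set of edges leaving $S$.

\begin{thm}\label{T.allM}
There is an absolute constant $C$ such that for every $(d,h)$-expander $G$ on $n\ge3$ vertices, every $M$, and $f\in_R\Lip_{v_0}(G;M)$,
\[\pr\left[R(f)>C\,\frac{d^3}{h^2}\,M\ln\ln n\right]\le\frac1n.\]
\end{thm}

If $f_M\in_R\Lip_{v_0}(G;M)$, then $f_M/M$ converges in law to $f\in_R\Lip_{v_0}(G;\infty)$ as $M\to\infty$ (see \cite{PSYtree}). So Theorems \ref{T.lower}--\ref{T.allM} hold for real-valued functions as well, with $M$ replaced by $1$ in the bounds. For these we can be much more precise.

\begin{thm}\label{T.sharp}
Given $d$ and $h$, there are $c,C>0$ with the following property. Let $G$ be a $(d,h)$-expander on $n$ vertices and $f\in_R\Lip_{v_0}(G;\infty)$. Then for all $o,o'\in V$ and $r\ge0$,
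\[\pr[f(o)-f(o')\ge 2r+C]\le\exp\big(-c\min\{|B_r(o)|,|B_r(o')|\}\big).\]
In particular, if $\min_v|B_r(v)|\ge(3/c)\ln n$, then $R(f)\le2r+C+1$ with probability at least $1-1/n$.
\end{thm}

\begin{cor}\label{C.random}
Fix $d\ge3$, let $G$ be a uniformly random $d$-regular graph on $n$ vertices, and let $f\in_R\Lip_{v_0}(G;\infty)$. Then w.h.p.\ $R(f)=2\log_{d-1}\ln n+O_d(1)$.
\end{cor}

\begin{proof}[Derivation of Corollary \ref{C.random}]
W.h.p.\ $G$ is a $(d,h)$-expander for some $h=h(d)$ \cite{Bol}. By the standard first moment bound, w.h.p.\ no ball of radius $r=O(\ln\ln n)$ contains two cycles, and then $|B_r(v)|\ge(d-1)^{r-1}$ for all $v$. Now apply Theorems \ref{T.degree} and \ref{T.sharp}.
\end{proof}

Thus, as bounds valid for all $M$, Theorem \ref{T.lower} has the optimal constant $2$ and Theorem \ref{T.degree} is optimal up to $O_d(M)$.

\subsection*{Graphs with polynomial growth}
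Theorem \ref{T.lower} also gives the right order on lattices. There the real-valued model is known as the random surface with the \emph{hammock potential}. Brascamp, Lieb and Lebowitz \cite{BLL} conjectured bounded fluctuations in dimension three for a very general class of potentials, which includes this one. The conjecture has been proved for several families of potentials (see \cite{BLL,MaP,Dario,Sellke}), but to our knowledge not for the hammock. In dimension two the variance is unbounded \cite{MiP}. For integer-valued $1$-Lipschitz functions, Peled \cite{Peled} proved flatness in all sufficiently high dimensions.

\begin{thm}\label{T.lattice}
For each $D\ge3$ there are $c,C>0$ such that the following holds for all $L\ge3$. If $G=(\Z/L\Z)^D$ and $f\in_R\Lip_{v_0}(G;\infty)$, then for all $o,o'\in V$ and $t>0$,
\[\pr[f(o)-f(o')\ge t]\le Ce^{-ct^D}.\]
Consequently $\mathrm{Var}f(o)=O_D(1)$, and w.h.p.\ $R(f)=\Theta_D((\ln L)^{1/D})$ as $L\to\infty$.
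\end{thm}

\subsection*{The graphs $C_{n,k}$}
For even $n$, the graph $C_{n,k}$ has $n$ cyclically arranged layers of $k$ vertices, with all edges between consecutive layers. The second main result of \cite{IP} is that $R(f)\le M+1$ w.h.p.\ if $k=\omega(M^2\log(Mn))$. It is suggested there that $k=\omega(M\log(Mn))$ should suffice. We determine the exact condition.

\begin{thm}\label{T.cycle}
Let $n\to\infty$ through even integers, let $k\ge M$ depend on $n$, and let $f\in_R\Lip_{v_0}(C_{n,k};M)$. Then $\pr[R(f)\le M+1]\to1$ if and only if
\[\Xi:=n\Big(1+\frac{M^2}k\Big)\Big(\frac M{M+1}\Big)^k+\frac{M^2}{nk}\longrightarrow0.\]
\end{thm}

So the suggestion is correct when $M=O(n\log n)$. It fails in general, for instance when $M=n^2$ and $k=\lceil M\ln^2n\rceil$.

Two matters remain open. We prove Theorems \ref{T.sharp} and \ref{T.lattice} only for real-valued functions. Also, our upper bounds deteriorate as $d$ grows, so they do not replace those of \cite{PSY,KLP} when $d$ is large and $M$ is small.

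\medskip\noindent\textit{Organization.} Section \ref{S.tools} lists the tools we quote. Theorems \ref{T.lower} and \ref{T.degree} are proved in Section \ref{S.lower}, Theorem \ref{T.allM} in Section \ref{S.allM}, Theorems \ref{T.sharp} and \ref{T.lattice} in Section \ref{S.real}, and Theorem \ref{T.cycle} in Section \ref{S.cycle}.

\medskip\noindent\textit{Notation.} $B_r(v)$ and $S_r(v)$ are the sets of vertices at distance at most $r$ and exactly $r$ from $v$. For integer-valued functions, $[a,b]$ is an interval of integers. The positive constants $c,C$ may change from line to line.

\section{Basic tools}\label{S.tools}

The following facts are standard.

\begin{prop}\label{P.tools}\leavevmode
\begin{enumerate}
\item[(a)] (FKG) Under the uniform measure on a finite subset of $\Z^V$ closed under $\vee$ and $\wedge$, increasing events are positively correlated.
\item[(b)] (Holley) Let $A,B\subset\Z^V$ be finite and nonempty, with $f\vee g\in A$ and $f\wedge g\in B$ for all $f\in A$, $g\in B$. Then the uniform measure on $A$ stochastically dominates that on $B$.
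\item[(c)] (McDiarmid) If $Q$ is a function of independent variables, and changing the $i$th changes $Q$ by at most $c_i$, then $\pr[Q\le\E Q-t]\le\exp(-2t^2/\sum c_i^2)$ for $t>0$.
\item[(d)] (Brunn--Minkowski) For nonempty compact convex $A,B\subset\mathbb R^j$, the function $s\mapsto\mathrm{vol}(sA+(1-s)B)^{1/j}$ is concave on $[0,1]$. In particular, $\mathrm{vol}(\frac{A+B}2)^2\ge\mathrm{vol}(A)\,\mathrm{vol}(B)$.
\item[(e)] The relative entropy $H(\nu\|\mu)=\int\ln\frac{d\nu}{d\mu}\,d\nu$ is nonnegative, is convex in $\nu$, and obeys the chain rule. For bounded $\Psi$ we have $\int\Psi\,d\nu\le H(\nu\|\mu)+\ln\int e^\Psi d\mu$.
\end{enumerate}
\end{prop}

We also use the hammock case of a theorem of Cohen-Alloro and Peled.

\begin{lem}[Theorem 1.1 in \cite{CP}]\label{L.CP}
Let $G$ have maximum degree at most $d$ and let $f\in_R\Lip_{v_0}(G;\infty)$. For $0<\eps\le1/8$ and any $k$ distinct edges, the probability that $f$ changes by at least $1-\eps$ along each of them is at most $(C\eps)^{k/C}$, where $C=C(d)$.
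\end{lem}

\section{Proofs of Theorems \ref{T.lower} and \ref{T.degree}}\label{S.lower}

As in \cite{BYY,IP}, we raise a cone on a ball. We make its slope nearly $M$, and we place its base above the middle of the range. Each of these changes gains a factor $2$.

\begin{lem}\label{L.lower}
Let $n=|V|$, $r\ge1$ and $\delta,\eps_0,\dots,\eps_{r-1}\in(0,1]$. Suppose that
\begin{equation}\label{cost}
|B_r(v)|\ln2+\sum_{j<r}|S_j(v)|\ln(3/\eps_j)\le\tfrac12\ln n\qquad\text{for all }v.
\end{equation}
Then for $f\in_R\Lip_{v_0}(G;M)$,
\[\pr\Big[R(f)<M\Big(2r-2\sum_{j<r}\eps_j-\delta\Big)\Big]\le\frac{\ln^2n}{\delta\sqrt n}.\]
\end{lem}

\begin{proof}[Proofs of Theorems \ref{T.lower} and \ref{T.degree} assuming Lemma \ref{L.lower}]
For Theorem \ref{T.lower}, take $\delta=\eps_j=\eps/3$. The hypothesis gives \eqref{cost}, and since $|B_r(v)|\ge2$ it also gives $1/\delta\le n^{1/4}$.

For Theorem \ref{T.degree}, take $r=\lfloor\log_{d-1}\ln n\rfloor-5$; the claim is trivial if $r<1$. Let $\delta=1$ and $\eps_j=2^{j-r}$. Since $|S_j(v)|\le2^{1+j-r}(d-1)^r$ for $j\le r$, the left side of \eqref{cost} is at most
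\[2(d-1)^r\sum_{i\ge0}2^{-i}\ln(6\cdot2^i)\le10(d-1)^r\le\tfrac12\ln n.\]
Finally, $2r-3\ge2\log_{d-1}\ln n-15$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L.lower}]
By \eqref{cost}, $|B_r(v)|\le\ln n$. Hence $S_r(v)\neq\emptyset$ and $r\le\ln n$. Put
\[\sigma_j=\lfloor\eps_jM\rfloor,\qquad t_j=\sum_{i=j}^{r-1}(M-\sigma_i),\qquad T=t_0.\]
Then $M(r-\sum\eps_j)\le T\le Mr$. It suffices to bound the probability of $\mathcal E=\{R(f)<2T-\delta M\}$, and we may assume $T\ge1$.

Let $\Omega$ be the set of all (unpinned) $M$-Lipschitz functions $V\to[1-T,T-1]$. Each $f\in\mathcal E$ has $2T-R(f)>\delta M$ translates in $\Omega$. Fix $v$. By symmetry and FKG, at least a $2^{-|B_r(v)|}$ fraction of $\Omega$ is nonnegative on $B_r(v)$. At most $T$ translates of any one function are in this part of $\Omega$. Therefore the event
\[\mathcal H_v=\Big\{\max_{V\setminus B_{r-1}(v)}f<\min_{S_r(v)}f+T\Big\}\]
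has probability at least $2^{-|B_r(v)|}(\delta/r)\pr[\mathcal E]$.

Now pin $f$ outside $B_{r-1}(v)$, condition on all its values there, and translate so that $\min_{S_r(v)}f=0$. We claim that $f(v)\ge T$ with conditional probability at least $\prod_{j<r}(\eps_j/3)^{|S_j(v)|}$. By Holley's inequality we may assume $f\equiv0$ on $S_r(v)$. There are at most $(2M+1)^{|B_{r-1}(v)|}$ extensions to $B_{r-1}(v)$, since $G$ is connected. Every function taking values in $[t_j,t_j+\sigma_j]$ on $S_j(v)$ for each $j<r$ is an extension with $f(v)\ge T$. As $(\sigma_j+1)/(2M+1)\ge\eps_j/3$, the claim follows.

Combining the two estimates with \eqref{cost}, we see that with probability at least $n^{-1/2}(\delta/r)\pr[\mathcal E]$ all maximizers of $f$ lie in $B_{r-1}(v)$. For a given $f$ this happens for at most $\ln n$ vertices $v$. Summing over $v$ gives $\sqrt n\,(\delta/r)\pr[\mathcal E]\le\ln n$.
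\end{proof}

\section{Proof of Theorem \ref{T.allM}}\label{S.allM}

Constants in this section are absolute, and we may assume $n$ is large. We have $h\le d$, and
\begin{equation}\label{growth}
|B_{t+1}(v)|\ge(1+h/d)|B_t(v)|\quad\text{whenever }|B_t(v)|\le n/2.
\end{equation}
So the diameter is $O((d/h)\ln n)$, and the theorem is trivial if $d/h>\ln n$. Assume $d/h\le\ln n$, and set
\[p=2^{-d}/3,\qquad\theta=\frac{h^2}{4d^2},\qquad K=\Big\lceil\frac{8\ln(1/p)}\theta\Big\rceil=O(d^3/h^2).\]
Fix $o\in V$ and let $f\in_R\Lip_o(G;M)$. For an integer $a\ge1$, let $A_a$ be the component of $o$ in the subgraph induced on $\{f<a\}$. The key point is that raising $a$ by $3KM$ squares the size of this component.

\begin{lem}\label{L.square}
For each $a\ge1$,
\[\pr\big[\,|A_a|\ge\ln^{16}n\ \text{ and }\ |A_{a+3KM}|\le\min\{|A_a|^2,n/2\}\,\big]\le n^{-3}.\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{T.allM} assuming Lemma \ref{L.square}]
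We have $A_{tM+1}\supseteq B_t(o)$. By \eqref{growth}, this ball has at least $\ln^{16}n$ vertices for some $t=O((d/h)\ln\ln n)$. Apply the lemma $\lceil\log_2\ln n\rceil$ times. With probability $1-o(n^{-2})$, more than half of the vertices $x$ then satisfy $f(x)<f(o)+H$, where $H=O(KM\ln\ln n)$ is deterministic. With probability at least $1-1/n$ this holds for all $o$, for both $f$ and $-f$. In that case some $x$ satisfies $\max f-H<f(x)<\min f+H$, so $R(f)\le2H$.
\end{proof}

The lemma rests on the observation that $|f-s|$ can be ``sprinkled'' at a rate independent of $M$. We use the familiar cluster description of the signs of $f-s$; see \cite{CP,Sheffield}.

\begin{lem}\label{L.sprinkle}
Let $s>M$ be an integer, $u=|f-s|$ and $Y=\{u\le M\}$. Given the function $u\vee M$, the set $\{u>M/2\}$ stochastically dominates $(V\setminus Y)\cup Y_p$, where $Y_p$ contains each vertex of $Y$ independently with probability $p$.
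\end{lem}

\begin{proof}
Let $u$ be any nonnegative $M$-Lipschitz function with $u(o)=s$. Let $k(u)$ count the components of the graph on $\{u>0\}$ formed by the edges $xy$ with $u(x)+u(y)>M$. A choice of signs makes $s\pm u$ an $M$-Lipschitz function exactly when the sign is constant on each component. The sign at $o$ is prescribed, so $u$ arises from $2^{k(u)-1}$ functions $f$.

Condition on $x\in Y$ and on $u$ off $x$. The possible values of $u(x)$ form an interval $[b,M]$ with $b\ge0$, so at least a third of them exceed $M/2$. Over these values $k(u)$ varies by at most $d$. Hence $u(x)>M/2$ with conditional probability at least $p$. Revealing the vertices of $Y$ one at a time gives the domination.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L.square}]
Let $N=|A_a|$, and consider only $f$ with $N\ge\ln^{16}n$. Put $\ell=\lceil\theta^{-1}\ln N\rceil$, so that $\ell\le8\ln^3n$ and $p^{\ell/K}\ge N^{-1/4}$. Given $f$, run a walk for $\ell$ steps from a uniform vertex of $A_a$. At each step it crosses each incident edge with probability $1/(2d)$ and otherwise stays put. Its transition matrix $P$ is symmetric and positive semidefinite.

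For $1\le i\le K$, let $s_i=a+3iM$, $u_i=|f-s_i|$ and $Y^i=\{u_i\le M\}$. The sets $Y^i$ are disjoint from each other and from $A_a$. So some $i$ is \emph{light}, meaning that the expected number of visits of the walk to $Y^i$ is at most $\ell/K$. Let $Q_i$ be the probability that the walk stays in $\{u_i>M/2\}$.

Fix $i$ and condition on $u_i\vee M$. This determines $Y^i$. It also determines $A_a$, which is the component of $o$ in $\{u_i>3iM\}$. So it determines the law of the walk and whether $i$ is light. Suppose $i$ is light. By Lemma \ref{L.sprinkle}, $Q_i$ dominates the probability $Q$ that the walk stays in $(V\setminus Y^i)\cup Y^i_p$, viewed as a function of $Y^i_p$. Jensen's inequality gives $\E Q\ge p^{\ell/K}\ge N^{-1/4}$.

Changing the status of $x$ changes $Q$ by at most the probability $c_x$ that the walk visits $x$. Here $\sum c_x\le\ell+1$, and $c_x\le(\ell+1)/N$ because $P$ is doubly stochastic. By McDiarmid's inequality,
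\[\pr[Q\le N^{-1/4}/2]\le\exp\Big(-\frac{\sqrt N}{2(\ell+1)^2}\Big)\le e^{-c\ln^2n}.\]
Sum over the $K=O(n\ln^2n)$ values of $i$. Outside an event of probability $n^{-3}$, some $i$ has $Q_i>N^{-1/4}/2$. The function $f-s_i$ cannot change sign along a path in $\{u_i>M/2\}$. So the walk stays in $J=A_{a+3KM}$ with probability more than $N^{-1/4}/2$.

Suppose that also $|J|\le\min\{N^2,n/2\}$. For $g$ supported on $J$, Cheeger's argument gives
\[h\sum_xg(x)^2\le\sum_{xy\in E}|g(x)^2-g(y)^2|\le\Big(\sum_{xy\in E}(g(x)-g(y))^2\Big)^{1/2}\Big(2d\sum_xg(x)^2\Big)^{1/2}.\]
Thus the restriction of $P$ to $J$ has norm at most $1-\theta$. The walk therefore stays in $J$ with probability at most $e^{-\theta\ell}\sqrt{|J|/N}\le N^{-1/2}$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{T.sharp} and \ref{T.lattice}}\label{S.real}

\subsection{Set-up and proof sketch}
Let $G$ have $n\ge3$ vertices and maximum degree at most $d$. Let $\mu$ be the uniform measure on the symmetric convex body $\cK=\Lip_{v_0}(G;\infty)$. Orient the edges, and write $\nabla_ef=f(x)-f(y)$ for the edge $e$ with tail $x$ and head $y$. Fix $o,o'$ and $t>0$, and put
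\[A=\{f\in\cK:f(o)-f(o')\ge t\},\qquad I=-\ln\mu(A).\]
We want a lower bound on $I$, so we assume $I<\infty$. Let $m\in A$ be the barycenter of $A$.

We will couple uniform elements of $A$ and $-A$ by revealing their gradients on randomly chosen edges, as in Knothe's proof of the Brunn--Minkowski inequality. Suppose the conditional density of the next gradient under $\mu$ is bounded below on all of $(-1,1)$. Then a difference between the two conditional means has a quadratic cost, as it would for a uniformly convex potential. The use of the Knothe map to gain such a cost from a bounded support comes from work on measures on the cube by Eldan and Klartag \cite{EK} and Klartag \cite{Klartag}. In our setting the density bound is available only at some edges, which we now define.

Let $\rho\ge2$ be an integer and $\kappa=3^{-d^\rho}$. A vertex $x$ is \emph{steep} for $g\in\cK$ if $|g(x)-g(z)|>\rho-2$ for some $z\in S_\rho(x)$. A set $X\subseteq E$ \emph{blocks} an edge with tail $x$ if some edge of $X$ has an endpoint in $B_{\rho-1}(x)$. An edge is \emph{good} for $(g,X)$ if its tail is not steep for $g$ and $X$ does not block it. The following is our key lemma.

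\begin{lem}\label{L.key}
For every $\rho\ge2$ and $\delta\in(0,1]$ there are jointly distributed random $W\in A$, $g\in\cK$ and $X\subseteq E$ such that
\begin{enumerate}
\item[(a)] $\E W=m$;
\item[(b)] $\E\Psi(g)\le I+\ln\int e^\Psi d\mu$ for every bounded measurable $\Psi$;
\item[(c)] $\pr[U\subseteq X]\le\delta^{|U|}$ for every $U\subseteq E$;
\item[(d)] $\E\sum_{e\text{ good}}(\nabla_eW)^2\le18I/(\kappa\delta)$.
\end{enumerate}
\end{lem}

To apply it we need steep vertices to be rare.

\begin{lem}\label{L.steep}
There are $c_0,\rho_0>0$, depending only on $d$, such that the following holds for $\rho\ge\rho_0$ and $\pi_\rho=\rho^{-c_0\rho}$. Any $k$ vertices at pairwise distance more than $2\rho$ are all steep with $\mu$-probability at most $\pi_\rho^k$.
\end{lem}

\begin{proof}
A steep vertex starts a path of length $\rho$ along which $\sum(1-|\nabla_eg|)<2$. At least $\lceil\rho/2\rceil$ of its edges have $|\nabla_eg|\ge1-4/\rho$. There are at most $(2d)^\rho$ choices for these edges, and the paths of different vertices are disjoint. For large $\rho$, Lemma \ref{L.CP} bounds the probability by $\big((2d)^\rho(4C/\rho)^{\rho/(2C)}\big)^k$.
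\end{proof}

\subsection{Proof of Theorem \ref{T.sharp} assuming Lemma \ref{L.key}}
We first show that for some $C_1=C_1(d)$ and all $\eta\in(0,1]$, the set $U=\{e:|\nabla_em|>\eta\}$ satisfies
\begin{equation}\label{few}
|U|\le C_1I\exp(\eta^{-1/2}).
\end{equation}
Apply Lemma \ref{L.key} with the least $\rho\ge\rho_0$ such that $\pi_\rho\le\eta/8$, and with $\delta=\eta/(4d^{\rho+1})$. By (c), each edge is blocked with probability at most $\eta/4$.

Split $U$ greedily into $Q=d^{2\rho+2}$ classes, within each of which the tails are at pairwise distance more than $2\rho$. If $N$ counts the steep tails in a class $U'$, then $\int2^Nd\mu\le(1+\pi_\rho)^{|U'|}$ by Lemma \ref{L.steep}. By (b), $\E N(g)\le2(I+\pi_\rho|U'|)$. So the expected number of edges of $U$ that are not good is at most $2QI+\eta|U|/2$. Since $|\nabla_eW|\le1$, parts (a) and (d) and Cauchy--Schwarz give
\[\eta|U|\le\sum_{e\in U}\E|\nabla_eW|\le2QI+\frac{\eta|U|}2+\Big(\frac{18I|U|}{\kappa\delta}\Big)^{1/2}.\]
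Thus $|U|\le I\max\{8Q/\eta,\ 288/(\kappa\delta\eta^2)\}$. As $\eta\to0$ we have $\rho=o(\ln(1/\eta))$, so $d^\rho=\eta^{-o(1)}$ and $1/\kappa=\exp(\eta^{-o(1)})$. This proves \eqref{few}.

Let $b=\min\{|B_r(o)|,|B_r(o')|\}$ and suppose $I\le hb/(6C_1)$. Put
\[\beta=1+\frac h{2d},\qquad\eta_j=(1+j\ln\beta)^{-2},\qquad T_j=\Big\{x:m(x)\ge m(o)-r-\sum_{0\le i<j}\eta_i\Big\}.\]
Then $T_0\supseteq B_r(o)$. Suppose $\beta^jb\le|T_j|\le n/2$. By \eqref{few}, at most $3C_1I\beta^j\le h|T_j|/2$ edges have $|\nabla_em|>\eta_j$. So at least $h|T_j|/2$ edges of $\partial T_j$ lead into $T_{j+1}\setminus T_j$, and $|T_{j+1}|\ge\beta|T_j|$. It follows that some $T_j$ has more than $n/2$ elements.

With $C_2=\sum_j\eta_j<\infty$, we have shown that $m\ge m(o)-r-C_2$ on more than half of $V$. In the same way, $m\le m(o')+r+C_2$ on more than half of $V$. Hence $t\le m(o)-m(o')\le2r+2C_2$. For $t=2r+2C_2+1$ we must therefore have $I>hb/(6C_1)$, which is the first assertion. The second follows by a union bound over $o,o'$.\qed

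\subsection{Proof of Theorem \ref{T.lattice} assuming Lemma \ref{L.key}}
Here $d=2D$, and all constants depend only on $D$. We will show that $I\ge ct^D-C$. This gives the tail bound, and with it the bound on the variance and the upper bound on $R(f)$. The lower bound on $R(f)$ is Theorem \ref{T.lower}. Like Magazinov and Peled \cite{MaP}, we use isoperimetry to bound the energy carried by a random set of edges.

We may assume that $t$ is large and that $t\le DL$. For a constant $\rho$ chosen below, let $\Gamma$ be the grid on $\{0,\rho,\dots,(\lfloor L/\rho\rfloor-1)\rho\}^D$, without wrap-around. Its edges, called \emph{links}, correspond to edge-disjoint straight paths of length $\rho$ in $G$. Let $a,a'\in\Gamma$ be nearest to $o,o'$. Every $W\in A$ has $W(a)-W(a')\ge t-4D\rho\ge t/2$. We use the isoperimetric inequality for grids \cite{BL}:
\begin{equation}\label{iso}
|\partial_\Gamma S|\ge c|S|^{1-1/D}\qquad\text{for }|S|\le|\Gamma|/2.
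\end{equation}

\smallskip\noindent\textit{Counting cuts.} A \emph{bond} is a minimal set of links separating $a$ from $a'$. There are at most $K^k$ bonds of size $k$, where $K\ge1$ does not depend on $\rho$. We recall the argument (see \cite{Timar}). Suppose a bond splits into two nonempty parts such that no unit square of $\Gamma$ meets both. Each part then meets every square, and hence every cycle, in an even number of links. So each part is a cut, which is impossible because both sides of a bond are connected. Bonds are therefore connected under the relation of sharing a square. By \eqref{iso}, a bond of size $k$ also contains one of the first or last $Ck^2$ links of a fixed path from $a$ to $a'$. The usual count of connected sets gives the bound.

\smallskip\noindent\textit{Bad links.} Put $\lambda=4\ln(4K)$. Let $Y_1=Y_1(g)$ be the set of links containing a steep vertex, and $Y_2=Y_2(X)$ the set of links containing a blocked edge. Call the links of $Y_1\cup Y_2$ \emph{bad}. Any set $U$ of links contains at least $c|U|$ links at pairwise distance more than $2\rho$ in $G$, with $c$ independent of $\rho$. By Lemma \ref{L.steep} and Lemma \ref{L.key}(c), we can thus fix $\rho$ large and then $\delta$ small so that
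\[\mu(U\subseteq Y_1)\le e^{-\lambda|U|},\qquad\pr[U\subseteq Y_2]\le e^{-\lambda|U|}\qquad\text{for all }U.\]
For a set $Y$ of links, let $Z(Y)$ be the maximum of $\sum_\Pi(|\Pi\cap Y|-|\Pi|/4)$ over all families of pairwise disjoint bonds $\Pi$, including the empty family. If a random $Y$ obeys the displayed bound, then $\E e^{\lambda|Y\cap U|}\le2^{|U|}$ for all $U$. Summing over families,
\[\E e^{\lambda Z(Y)}\le\prod_\Pi\big(1+(2e^{-\lambda/4})^{|\Pi|}\big)\le\exp\Big(\sum_{k\ge1}K^k(2K)^{-k}\Big)=e.\]
By Lemma \ref{L.key}(b) and Jensen's inequality, $Z=Z(Y_1(g))+Z(Y_2(X))$ has $\E Z\le I+2$.

Let $\mathcal D$ be the sum of the squared increments of $W$ over the links that are not bad. By Cauchy--Schwarz along each link and Lemma \ref{L.key}(d), $\E\mathcal D\le CI$. It remains to prove that, for every outcome,
\begin{equation}\label{det}
Z+\mathcal D\ge ct^D.
\end{equation}

\smallskip\noindent\textit{Proof of \eqref{det}.} Consider real levels $s\in[W(a')+t/8,\,W(a')+3t/8]$. Delete from $\Gamma$ the component of $a$ in $\{W>s\}$, and let $T_s$ be the component of $a'$ in what is left. The sets $T_s$ are nested. Each $\Pi_s=\partial_\Gamma T_s$ is a bond whose links join $\{W>s\}$ to $\{W\le s\}$. Since $W$ changes by at most $\rho$ along a link, both sides of $\Pi_s$ contain balls of $\Gamma$ of radius $ct$. So
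\[v_s:=\min\{|T_s|,|\Gamma\setminus T_s|\}\ge ct^D,\qquad|\Pi_s|\ge cv_s^{1-1/D}\ge ct^{D-1}.\]

Call $s$ \emph{spoiled} if more than $3/4$ of $\Pi_s$ is bad. Distinct levels in one residue class modulo $\rho$ have disjoint bonds, so the spoiled levels in a class satisfy $\sum|\Pi_s|/4\le Z$. The spoiled levels thus have measure at most $CZt^{1-D}$. Either $Z\ge ct^D$ and we are done, or the unspoiled levels have measure at least $t/8$.

In the second case, let $\cJ_j$ be the set of unspoiled $s$ with $2^j\le v_s<2^{j+1}$, and let $|\cJ_j|$ be its measure. For a link $e$ that is not bad, let $w_j(e)$ be the measure of $\{s\in\cJ_j:e\in\Pi_s\}$. Then $\sum_jw_j(e)$ is at most the absolute increment of $W$ along $e$, and $\sum_ew_j(e)\ge c2^{j(1-1/D)}|\cJ_j|$. Because the $T_s$ are nested, $w_j$ is supported on at most $C2^j$ links. Two applications of Cauchy--Schwarz give
\[\mathcal D\ge\sum_j\sum_ew_j(e)^2\ge c\sum_j2^{j(1-2/D)}|\cJ_j|^2\ge\frac{c\,(t/8)^2}{\sum_{j:\,\cJ_j\ne\emptyset}2^{-j(1-2/D)}}\ge ct^D.\]
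The last step uses $D\ge3$ and $v_s\ge ct^D$.\qed

\subsection{Proof of Lemma \ref{L.key}}
We need two preparatory lemmas. For a matching $F$, write $\nabla_Ff=(\nabla_ef)_{e\in F}$. These linear functionals are independent. A \emph{slice} of a convex set is its intersection with a fiber of $\nabla_F$, and its volume is measured in that fiber.

\begin{lem}\label{L.density}
Let $F$ be a matching that does not block the edge $e$ with tail $x$. Let $g$ be uniform on a slice of $\cK$ of positive volume. Then the density of $\nabla_eg$ is at least $\kappa\,\pr[x\text{ is not steep for }g]$ on $(-1,1)$.
\end{lem}

\begin{proof}
Let $y$ be the head of $e$ and $\Lambda=B_{\rho-1}(x)$. Pin $g$ outside $\Lambda$ and condition on its values off $\Lambda$. (If $\Lambda=V$, condition on nothing and work modulo constants.) No edge of $F$ meets $\Lambda$, so $g$ is uniform among all Lipschitz extensions of these values. It suffices to show that the conditional density of $\nabla_eg$ is at least $\kappa$ whenever $x$ is not steep for some extension $g_0$.

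Let $P$ be the set of extensions that are Lipschitz on $G-e$ and have $|\nabla_e|\le2$. Almost surely $P$ is a convex body, of dimension $j$ with $2\le j\le d^\rho$. A geodesic from $x$ to any $z\notin\Lambda$ meets $S_\rho(x)$, so $|g_0(z)-g_0(x)|\le\dist(x,z)-2$. Also, $x$ and $y$ are at distance at least $2$ in $G-e$. Hence the values $g_0(x)\pm1$ at $x$, $g_0(x)\mp1$ at $y$, and $g_0$ off $\Lambda$ are $1$-Lipschitz for the metric of $G-e$. By McShane's extension theorem they extend to a point of $P$. So $\nabla_e$ maps $P$ onto $[-2,2]$.

Let $v(s)$ be the volume of $P\cap\{\nabla_e=s\}$. By Brunn--Minkowski, $v^{1/(j-1)}$ is concave on $[-2,2]$. Thus $v(s)\ge3^{1-j}v(s')$ for all $s,s'\in[-1,1]$. The conditional density is $v(s)/\int_{-1}^1v\ge3^{-j}\ge\kappa$.
\end{proof}

\begin{lem}\label{L.1d}
Let $\alpha,\beta,\gamma$ be log-concave probability densities supported in $[-1,1]$. Let $a,b$ be the quantile functions of $\alpha,\beta$ on $(0,1)$, and put $\xi=(a+b)/2$ and $w=(a-b)/2$. Assume $\gamma(\xi)>0$, and let
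\[J=\int_0^1\ln\frac{\sqrt{\alpha(a(u))\beta(b(u))}}{\gamma(\xi(u))}\,du.\]
Then for uniform $u$, the law of $\xi(u)$ has relative entropy at most $J$ with respect to $\gamma$. Moreover, if $\gamma\ge\kappa'>0$ on $(-1,1)$, then $\sup w^2\le18J/\kappa'$.
\end{lem}

\begin{proof}
The functions $a,b$ are $C^1$, with $a'=1/\alpha(a)$ and $b'=1/\beta(b)$. Put $\phi=\gamma(\xi)\xi'$ and $\zeta=w'/\xi'\in(-1,1)$. Since $a'b'=(\xi')^2(1-\zeta^2)$, the integrand of $J$ is $-\ln\phi-\frac12\ln(1-\zeta^2)$. The relative entropy in question is $-\int\ln\phi$, which gives the first claim.

Let $\tau=1-\int\phi$, the mass of $\gamma$ outside the range of $\xi$. From $-\ln\phi\ge2(1-\sqrt\phi)=1-\phi+(\sqrt\phi-1)^2$ we get
\[J\ge\tau+\int(\sqrt\phi-1)^2+\frac12\int\zeta^2.\]
As $\phi\le2+2(\sqrt\phi-1)^2$, it follows that $\int\zeta^2\phi\le4J$. Hence
\[\int|w'|=\int|\zeta|\xi'\le\Big(\int\zeta^2\xi'\int\xi'\Big)^{1/2}\le\sqrt{8J/\kappa'}.\]
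Finally, $|w|\le1-\xi$, so $|w(1^-)|\le\min\{2,\tau/\kappa'\}\le\sqrt{2J/\kappa'}$. Adding the last two bounds finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L.key}]
Let $e_1,e_2,\dots$ be independent uniform edges and $X_k=\{e_1,\dots,e_k\}$. Let $F_k$ consist of those $e_j$, $j\le k$, that are not blocked by $X_{j-1}$. It is a matching.

For a matching $F$, let $p_F,q_F,q'_F$ be the densities of the images under $\nabla_F$ of $\mu$ and of its unnormalized restrictions to $A$ and $-A$. We take the versions given by slice volumes of $\cK$, $A$ and $-A$, times a common constant. By Brunn--Minkowski they are log-concave. Since $A,-A\subseteq\cK$, it also gives
\begin{equation}\label{BM}
p_F\big(\tfrac{y+y'}2\big)^2\ge q_F(y)\,q'_F(y').
\end{equation}

We construct vectors $y_k,y'_k\in\mathbb R^{F_k}$ with $q_{F_k}(y_k),q'_{F_k}(y'_k)>0$, starting from empty vectors. Write $z_k=(y_k+y'_k)/2$. If $X_k$ blocks $e_{k+1}$, keep the vectors and put $J_k=0$. Otherwise consider the conditional densities of the next gradient,
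\[\alpha=\frac{q_{F_{k+1}}(y_k,\cdot)}{q_{F_k}(y_k)},\qquad\beta=\frac{q'_{F_{k+1}}(y'_k,\cdot)}{q'_{F_k}(y'_k)},\qquad\gamma=\frac{p_{F_{k+1}}(z_k,\cdot)}{p_{F_k}(z_k)}.\]
By \eqref{BM}, Lemma \ref{L.1d} applies to them; call the resulting integral $J_k\ge0$. Take a fresh uniform $u\in(0,1)$, and append $a(u)$ to $y_k$ and $b(u)$ to $y'_k$. Define
\[\Phi_k=\ln p_{F_k}(z_k)-\tfrac12\ln q_{F_k}(y_k)-\tfrac12\ln q'_{F_k}(y'_k).\]
Then $\Phi_0=I$, and $\Phi_k\ge0$ by \eqref{BM}. The difference $\Phi_k-\Phi_{k+1}$ is the integrand of $J_k$ evaluated at $u$. Therefore
\begin{equation}\label{budget}
\sum_{k\ge0}\E J_k\le I.
\end{equation}

Let $m_k$ be the barycenter of the slice of $A$ at $y_k$, and $m'_k$ that of the slice of $-A$ at $y'_k$. Put $W_k=(m_k-m'_k)/2$, which lies in $A$ by convexity. Given the first $k$ steps, let $g_k$ be uniform on the slice of $\cK$ at $z_k$. We show that $(W_k,g_k,X_k)$ has the required properties for some $k\le\delta|E|$.

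Given the edge sequence, $y_k$ and $y'_k$ have the laws of $\nabla_{F_k}f$ for $f$ uniform in $A$ and in $-A$, respectively. So $\E m_k=m=-\E m'_k$, which gives (a).

Still given the edges, the relative entropy of $g_k$ with respect to $\mu$ equals that of $z_k$ with respect to $p_{F_k}$. By the chain rule, convexity and Lemma \ref{L.1d}, this is at most the conditional expectation of $\sum_{j<k}J_j$. Averaging over the edges and using \eqref{budget}, we find that $g_k$ has relative entropy at most $I$. Proposition \ref{P.tools}(e) gives (b).

Part (c) holds because $\pr[U\subseteq X_k]\le(k/|E|)^{|U|}$.

For (d), condition on the first $k$ steps, and suppose that $e_{k+1}=e$ is not blocked. The means of $\alpha$ and $\beta$ are $\nabla_em_k$ and $\nabla_em'_k$, so $\int w=\nabla_eW_k$. Lemmas \ref{L.density} and \ref{L.1d} give
\[J_k\ge\frac\kappa{18}(\nabla_eW_k)^2\,\pr[\text{the tail of $e$ is not steep for }g_k\mid\text{the first $k$ steps}].\]
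Since $e_{k+1}$ is uniform and independent of the first $k$ steps,
\[\E J_k\ge\frac\kappa{18|E|}\,\E\sum_{e\text{ good for }(g_k,X_k)}(\nabla_eW_k)^2.\]
By \eqref{budget}, some integer $0\le k\le\delta|E|$ has $\E J_k\le I/(\delta|E|)$. This $k$ satisfies (d).
\end{proof}

\section{Proof of Theorem \ref{T.cycle}}\label{S.cycle}

Put $q=M+1$, $N=nk$ and $x=(M/q)^k$. We count functions up to translation. Exactly $q^N-M^N=q^N(1-x^n)$ of them have $R(f)\le M+1$.

\subsection{Sufficiency}
Assume $\Xi\to0$. Then $x\to0$, and it suffices to show that there are at most $(1+o(1))q^N$ functions in all.

Write the minimum and maximum of $f$ on layer $i\in\Z/n\Z$ as $a_i$ and $a_i+M+d_i$, so that $|d_i|\le M$. The Lipschitz condition says that $a_i+d_i\le a_{i+1}\le a_i-d_{i+1}$. Thus $\sigma_i:=-d_i-d_{i+1}\ge0$, and given $a_i,d_i,d_{i+1}$ there are $1+\sigma_i$ choices for $a_{i+1}$. The number of functions is therefore at most $q^N\mathcal Z$, where
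\[\mathcal Z=\sum_{(d_i)}\prod_i(1+d_i/q)^k(1+\sigma_i)=\sum_{(d_i)}\prod_i\varphi(d_i)\psi(\sigma_i).\]
Here the sum is over sequences with all $\sigma_i\ge0$, and
\[\beta=k/q,\qquad\varphi(d)=(1+d/q)^ke^{-\beta d},\qquad\psi(\sigma)=(1+\sigma)e^{-\beta\sigma/2}.\]
We have $\varphi(0)=\psi(0)=1$ and $\varphi(d)\le e^{-\tau d^2}$, where $\tau=k/(4q^2)$. Note that $\tau n\to\infty$.

Let $\Psi=\sum_{\sigma\ge0}\psi(\sigma)=(1-e^{-\beta/2})^{-2}$. We claim that for large $n$,
\begin{equation}\label{Psi}
\Psi\le e^{\tau/2}.
\end{equation}
Since $x\ge e^{-k/M}$, we have $\beta\to\infty$, which settles the case $\tau\ge1$. If $\tau<1$, then $e^{-\beta}=e^{-k/M}e^{k/(Mq)}\le e^8x$. Also $xM^4/k^2\le\Xi^2\to0$, so $e^{-\beta/2}=o(\tau)$ and \eqref{Psi} follows.

First consider sequences with no zero entry. Given $(\sigma_i)$, each $d_i$ is an injective function of $d_0$. By AM--GM, the sum of $\prod_i\varphi(d_i)$ over $d_0$ is at most $\sum_{d\ne0}\varphi(d)^n=O(e^{-\tau n})$. These sequences thus contribute $O(\Psi^ne^{-\tau n})=o(1)$.

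The weight of any other sequence is a product over its maximal runs of nonzero entries. A run $d_1,\dots,d_j$ has $d_1,d_j<0$. For $i\ge1$ let
\[b(i)=\psi(i)\sqrt{\varphi(-i)}=(1+i)(1-i/q)^{k/2}\le(1+i)x^{i/2}.\]
The weight of the run is at most $b(-d_1)b(-d_j)e^{-\tau(j-1)}\prod_{i=1}^{j-1}\psi(\sigma_i)$. The run is determined by $d_1,\sigma_1,\dots,\sigma_{j-1}$, and $\sum_ib(i)=O(\sqrt x)$. By \eqref{Psi}, all runs starting at a given position have total weight
\[O(x)\sum_{j\ge1}(\Psi e^{-\tau})^{j-1}=O\big(x(1+1/\tau)\big)=o(1/n).\]
Hence $\mathcal Z\le(1+o(1/n))^n+o(1)=1+o(1)$.

\subsection{Necessity}
Suppose that $\Xi\ge\eps$ along a subsequence, where $0<\eps\le1/4$. It suffices to find $\Omega_\eps(q^N)$ Lipschitz functions with minimum $0$ and maximum $M+1$. We do this by assigning an interval of values to each layer, and requiring at most three layers to attain one specified value each. As $k\ge M$, each requirement retains a fraction at least $1-(1-\frac1{M+2})^M\ge1/3$ of the choices.

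\smallskip\noindent\textbf{Case 1:} $M^2/(nk)\ge\eps/2$. Give the layers the intervals $[0,M+1]$ and $[1,M]$ alternately. Require one layer to attain $0$ and another to attain $M+1$. This gives at least $q^N(1-q^{-2})^{N/2}/9=\Omega_\eps(q^N)$ functions.

\smallskip
In the remaining cases, $nx(1+M^2/k)\ge\eps/2$ and $M^2/k\le n/8$. We choose an arc of at most $n/4$ layers and require its first and last layers to attain $M+1$. The two layers next to the arc get the interval $[1,M]$. All other layers outside the arc get $[0,M]$, and one of them must attain $0$. Different arcs then give different functions.

\smallskip\noindent\textbf{Case 2:} $k\ge M^2$, so $nx\ge\eps/4$. Give every layer of the arc the interval $[1,M+1]$. There are $n\lfloor n/4\rfloor$ arcs, and each gives at least $x^2q^N/27$ functions.

\smallskip\noindent\textbf{Case 3:} $k<M^2$, so $nxM^2/k\ge\eps/4$. Use arcs of $2j-1$ layers with $1\le j\le M^2/k$, and alternate $[0,M+1],[1,M],\dots,[0,M+1]$ along the arc. There are $n\lfloor M^2/k\rfloor$ arcs, and each gives at least $x(1-q^{-2})^{jk}q^N/27=\Omega(xq^N)$ functions.

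\smallskip
In each case the total is $\Omega_\eps(q^N)$.\qed

\begin{thebibliography}{99}
\bibitem{BYY} I. Benjamini, A. Yadin and A. Yehudayoff, Random graph-homomorphisms and logarithmic degree, \emph{Electron. J. Probab.} 12 (2007).
\bibitem{Bol} B. Bollob\'as, The isoperimetric number of random regular graphs, \emph{European J. Combin.} 9 (1988).
\bibitem{BL} B. Bollob\'as and I. Leader, Edge-isoperimetric inequalities in the grid, \emph{Combinatorica} 11 (1991).
\bibitem{BLL} H. J. Brascamp, E. H. Lieb and J. L. Lebowitz, The statistical mechanics of anharmonic lattices, \emph{Bull. Inst. Internat. Statist.} 46 (1975).
\bibitem{CP} O. Cohen-Alloro and R. Peled, Rarity of extremal edges in random surfaces and other theoretical applications of cluster algorithms, \emph{Ann. Appl. Probab.} 30 (2020); arXiv:1711.00259.
\bibitem{Dario} P. Dario, Upper bounds on the fluctuations for a class of degenerate convex $\nabla\phi$-interface models, arXiv:2302.00547.
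\bibitem{DP} D. Dong and J. Park, Range of random $\Z$-homomorphisms on weak expanders, arXiv:2604.03119.
\bibitem{EK} R. Eldan and B. Klartag, Dimensionality and the stability of the Brunn--Minkowski inequality, arXiv:1110.6584.
\bibitem{HS} A. Heller and Y. Spinka, Random homomorphisms and Lipschitz functions on trees, arXiv:2606.29426.
\bibitem{IP} S. I\c{s}\i k and J. Park, Random Lipschitz functions on graphs with weak expansion, arXiv:2411.09640.
\bibitem{Klartag} B. Klartag, Concentration of measures supported on the cube, arXiv:1208.1125.
\bibitem{KLP} R. A. Krueger, L. Li and J. Park, Lipschitz functions on weak expanders, arXiv:2408.14702.
\bibitem{MaP} A. Magazinov and R. Peled, Concentration inequalities for log-concave distributions with applications to random surface fluctuations, arXiv:2006.05393.
\bibitem{MiP} P. Mi{\l}o\'s and R. Peled, Delocalization of two-dimensional random surfaces with hard-core constraints, arXiv:1404.5895.
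\bibitem{Peled} R. Peled, High-dimensional Lipschitz functions are typically flat, \emph{Ann. Probab.} 45 (2017).
\bibitem{PSYtree} R. Peled, W. Samotij and A. Yehudayoff, Grounded Lipschitz functions on trees are typically flat, \emph{Electron. Commun. Probab.} 18 (2013).
\bibitem{PSY} R. Peled, W. Samotij and A. Yehudayoff, Lipschitz functions on expanders are typically flat, \emph{Combin. Probab. Comput.} 22 (2013).
\bibitem{Sellke} M. Sellke, Localization of random surfaces with monotone potentials and an FKG-Gaussian correlation inequality, preprint (2024).
\bibitem{Sheffield} S. Sheffield, Random surfaces, \emph{Ast\'erisque} 304 (2005).
\bibitem{Timar} \'A. Tim\'ar, Boundary-connectivity via graph theory, \emph{Proc. Amer. Math. Soc.} 141 (2013).
\end{thebibliography}

\end{document}
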